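# Weighted and Probabilistic Tree-Walking Automata Do Not Recognise All Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Bojańczyk and Colcombet, tree-walking automata do not recognise every regular tree language. Weights make the model much stronger: runs may cancel, infinitely many runs may be summed, and thresholds define non-regular languages. We show that weights nevertheless do not close the gap. A single regular language, the evaluation problem of a non-associative product on five elements, is recognised by no probabilistic tree-walking automaton, whatever the cut-point. Neither this language nor its complement is the support of a weighted tree-walking automaton over any field. As a corollary, walking automata are weaker than weighted tree automata over every non-trivial commutative semiring, including rings. Our argument also gives a short proof of the Boolean separation. In contrast, probabilistic automata with pebbles recognise all regular tree languages, and automata over the free inverse monoid define all recognisable tree series over commutative rings.

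**Keywords:** Weighted Automata, Probabilistic Automata, Tree-Walking Automata, Loops, Inverse Monoids

## 1 Introduction

On words, finite automata and regular expressions describe the same languages, even if the head may move in both directions. On trees, the analogue of a two-way automaton is the tree-walking automaton of Aho and Ullman [1]. Whether it recognises all regular tree languages remained open for three decades, until Bojańczyk and Colcombet [7] proved that it does not. The separation was later extended to automata with pebbles [8] and with nested tests [12]. More recently, Martynova and Okhotin [19] showed that non-deterministic tree-walking automata are not closed under complement.

Less is known in the presence of weights. Fülöp and Muzamel [17] proved that weighted tree-walking automata over a commutative semiring define recognisable series, and that the inclusion is strict when the semiring is not a ring. This leaves out rings and fields, where runs may cancel. Baudru, Dando, Lhote, Monmege, Reynier and Talbot [4] allow infinitely many runs and give a Kleene theorem for walking automata, by means of the free inverse monoid. Their semirings include $\mathbb Q_+\cup\{\infty\}$, so their expressions can describe random walks.

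It is natural to ask whether such automata and expressions reach all regular tree languages. The method of [7] does not answer this question, because it relies on subtrees having finitely many behaviours. With weights there are infinitely many, and they can be exploited: probabilistic two-way automata recognise $\{a^nb^n\mid n\in\mathbb N\}$ with bounded error [16]. We know of no earlier result that excludes a regular tree language for probabilistic walking automata, even with bounded error.

We consider the evaluation of terms in a finite *loop*, a structure that differs from a group in that associativity is not required. (See [13] for the complexity of computing over such structures.) Sections 2 and 3 contain the definitions. Our contributions are the following.

1. In Section 4, we introduce *linear automata*, whose states are vector subspaces, and prove that they cannot evaluate a non-associative loop.
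2. In Section 5, we deduce our main theorem. One regular language escapes all probabilistic and real-weighted walking automata with thresholds, and all supports over arbitrary fields. This settles the case of rings.
3. In the same section, we show that a non-deterministic tree-walking automaton can evaluate a finite loop if and only if this loop is a group. The proof does not use the theorem of [7].
4. In Section 6, we show that two extensions of the model do reach all regular languages: adding pebbles to probabilistic automata, and, over a ring, counting only the runs that cover the whole tree.

The idea behind the separation is that a linear operation with a neutral element is always associative. Up to changes of coordinates, a walking automaton therefore combines subtrees associatively. Modulo a prime, these changes of coordinates can be undone by padding the input. The automaton then confuses two bracketings of a product, and a pumping argument turns this congruence into an actual error.

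## 2 Loops and Trees

**Definition 1.** A *loop* is a set $A$ with a product and a neutral element $1$, such that the maps $x\mapsto ax$ and $x\mapsto xa$ are bijective for all $a\in A$. Kernels of loop morphisms are called *normal subloops*. A loop is *simple* if its only normal subloops are $\{1\}$ and itself.

Groups are exactly the associative loops. We use three standard facts about finite loops [10]:

- a non-empty subset closed under the product is a subloop;
- the image of a normal subloop under a surjective morphism is normal;
- the non-empty fibres of a morphism have the same size.

By the last fact, a loop of prime order is simple. The following loop is thus simple. It is not associative, since $(aa)b=b$ and $a(ab)=d$.

$$
\begin{array}{c|ccccc}
 &1&a&b&c&d\\\hline
1&1&a&b&c&d\\
a&a&1&c&d&b\\
b&b&d&1&a&c\\
c&c&b&d&1&a\\
d&d&c&a&b&1
\end{array}
$$

From now on, $A$ is a finite loop. *Trees* are generated by $t::=a\mid\langle t,t\rangle$, with $a\in A$. The *value* $\mathrm{val}(t)\in A$ is obtained by reading inner nodes as products. We study the language

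$$L_A=\{t\mid \mathrm{val}(t)=1\},$$

which is recognised by a deterministic bottom-up automaton with $|A|$ states.

A *pattern* is a tree in which some leaves are replaced by distinct holes, and $p[t_1,\dots,t_k]$ denotes substitution into these holes. A *context* $c$ is a pattern with one hole. It induces a permutation $\pi_c$ of $A$, with $\mathrm{val}(c[t])=\pi_c(\mathrm{val}(t))$, and is *neutral* if $\pi_c$ is the identity. Contexts form a monoid under substitution, and each of them has a neutral positive power. We will often use the neutral contexts

$$\lambda=\langle x,1\rangle\qquad\text{and}\qquad\rho=\langle 1,x\rangle .$$

**Definition 2.** An *encoding* $\eta=(m,(t_a)_{a\in A})$ consists of trees $t_a$ of value $a$ and a pattern $m$ with two holes such that $\mathrm{val}(m[s,t])=\mathrm{val}(s)\,\mathrm{val}(t)$ for all trees $s,t$.

An encoding acts on trees and patterns by $\eta a=t_a$ and $\eta\langle s,t\rangle=m[\eta s,\eta t]$, holes being unchanged. This action preserves values, and the composite of two encodings is an encoding.

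## 3 Weighted Tree-Walking Automata

An *instruction* is one of the following: move down to the left or right child; move up from a left or right child; test the label of the current node; test that the current node is the root. All inner nodes carry the same label.

**Definition 3.** A *tree-walking automaton* over a commutative semiring $\mathbb K$ is a tuple $\mathcal A=(Q,Q_0,\Delta,Q_f)$. Here $Q$ is a finite set of states, and $Q_0,Q_f\subseteq Q$ are the initial and final states. The finite set $\Delta$ consists of transitions $(p,\xi,k,q)$, with $p,q\in Q$, an instruction $\xi$, and a non-zero weight $k\in\mathbb K$.

A *configuration* on a tree is a pair made of a state and a node. Transitions define a weighted graph on configurations. A configuration is *initial* (respectively, *final*) if its node is the root and its state is in $Q_0$ (respectively, $Q_f$). An *accepting run* is a path from an initial to a final configuration, and its weight is the product of the weights of its edges. A configuration is *useful* if it lies on an accepting run. As usual, and as in the relaxation made at the end of [4, Section 7], runs need not visit every node. We return to this point in Section 6.

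The weight $\mathcal A(t)$ is the sum of the weights of the accepting runs. This is meaningful if there are finitely many of them. It is also always meaningful over $\mathbb R_+\cup\{\infty\}$. In that semiring we assume that transitions have finite weights, since $\infty$ can be produced by a cycle of weight $1$.

Over a field, we use a more general definition. Consider the linear system, indexed by useful configurations,

$$h(u)=[u\text{ is final}]+\sum_{u\xrightarrow{k}v,\ v\text{ useful}}k\,h(v).\tag{1}$$

**Definition 4.** An automaton over a field is *valid* if, on every tree $t$, system (1) has a solution, and the sum of $h(u)$ over the useful initial configurations is the same for all solutions. This sum is then $\mathcal A(t)$.

An automaton is valid, with the expected semantics, if it has finitely many accepting runs on each tree. The same holds if its weights are complex and the sums over accepting runs converge absolutely. Indeed, the matrix of weights on useful configurations is nilpotent in the first case, and has spectral radius less than $1$ in the second.

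In particular, *probabilistic* automata are valid. These have one initial state, non-negative weights of sum at most $1$ out of each configuration, and no transition leaving a final state. They are not required to halt almost surely.

**Graphs of Patterns.** For a pattern $p$, let $G_p$ be the graph on its configurations, holes included, given by the moves along edges of $p$ and the label tests outside holes. Root tests are omitted. The graph of $p[t_1,\dots,t_k]$ is obtained by gluing each $G_{t_i}$ to $G_p$, identifying the root of $t_i$ with the $i$-th hole.

We write $\beta(p)$ for the reachability relation of $G_p$ between the configurations at the root and at the holes. It takes finitely many values for each number of holes. Moreover, $\beta$ of a substitution depends only on $\beta$ of its constituents.

## 4 Linear Automata

The equations inside a subtree constrain the rest of system (1) only through a subspace of bounded dimension. This suggests the following model.

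A *linear relation* is a subspace $R\subseteq W\times W'$. We let it act by $RX=\{w\mid\exists w'\in X,\ (w,w')\in R\}$, compose relations accordingly, and identify linear maps with their graphs. For subspaces $M\subseteq W^3$ and $X,Y\subseteq W$, we let

$$M(X,Y)=\{w_0\mid \exists w_1\in X,\ \exists w_2\in Y,\ (w_0,w_1,w_2)\in M\}.$$

Likewise, $M(\cdot,Y)$ is the relation $\{(w_0,w_1)\mid\exists w_2\in Y,\ (w_0,w_1,w_2)\in M\}$, and $M(X,\cdot)$ is defined symmetrically.

**Definition 5.** A *linear automaton* over a field $\mathbb K$ consists of a space $W=\mathbb K^d$, a subspace $M\subseteq W^3$, and subspaces $U(a)\subseteq W$ for $a\in A$. We extend $U$ to trees by $U(\langle s,t\rangle)=M(U(s),U(t))$. With a set $\mathcal S$ of subspaces as *condition*, the automaton recognises $\{t\mid U(t)\in\mathcal S\}$.

A condition $\mathcal S$ is *constructible* if the set of $d\times d$ matrices whose columns span a member of $\mathcal S$ is defined by a Boolean combination of polynomial equations. Over $\mathbb R$, it is *semialgebraic* if inequalities are allowed too. By Gaussian elimination, both properties pass from $\mathcal S$ to $\{X\mid RX\in\mathcal S\}$, for every linear relation $R$.

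**Theorem 6.** *Let $A$ be a finite non-associative loop.*

1. *No linear automaton, over any field, recognises $L_A$ with a constructible condition.*
2. *If $|A|$ is odd, no linear automaton over $\mathbb R$ recognises $L_A$ with a semialgebraic condition.*

We prove this theorem in four steps.

**Making Contexts Invertible.** Each context $c$ defines a linear relation $R_c$ such that $U(c[t])=R_cU(t)$. It is given by $R_{\langle x,t\rangle}=M(\cdot,U(t))$, $R_{\langle t,x\rangle}=M(U(t),\cdot)$, and $R_{cc'}=R_cR_{c'}$. We call the automaton *invertible* if every $R_c$ is an automorphism of $W$.

**Lemma 7.** *If a linear automaton recognises $L_A$ with a constructible (respectively, semialgebraic) condition, then so does an invertible one.*

*Proof.* Call *rank* of a linear relation the least $r$ such that it factors through $\mathbb K^r$ as a composite of linear relations. The rank of a composite is at most that of each factor.

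A relation $R$ on $\mathbb K^r$ factors through the quotient $R\mathbb K^r/R\{0\}$. If it has rank $r$, then $R\mathbb K^r=\mathbb K^r$ and $R\{0\}=\{0\}$. The same holds for the converse relation, so $R$ is an automorphism.

Choose a context $g$ for which the rank $r$ of $R_g$ is minimal. Replacing $g$ by a power, we assume that it is neutral. Write $R_g=PS$, with $P\subseteq W\times\mathbb K^r$ and $S\subseteq\mathbb K^r\times W$. For every context $c$, the relation $R_{gcg}=P(SR_cP)S$ has rank at least $r$. Hence $SR_cP$ is an automorphism of $\mathbb K^r$.

Define an automaton on $\mathbb K^r$ by $U'(a)=SU(a)$, and by composing $M$ with $S$ at its output and with $P$ at both inputs. Thus $M'(X,Y)=S\,M(PX,PY)$. For the encoding $\eta=(g[\langle x_1,x_2\rangle],(g[a])_a)$, induction gives $U(\eta t)=PU'(t)$. The new automaton therefore recognises $L_A$ with the condition $\{X\mid PX\in\mathcal S\}$.

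Its relations for the contexts $\langle x,t\rangle$ and $\langle t,x\rangle$ are $SR_{\langle x,\eta t\rangle}P$ and $SR_{\langle\eta t,x\rangle}P$, which are automorphisms. These contexts generate all contexts. ∎

**From a Neutral Element to Associativity.** The next lemma is a two-way variant of the argument of Eckmann and Hilton [14].

**Lemma 8.** *Let $N\subseteq W^3$ and $E\subseteq W$ be subspaces such that $N(\cdot,E)=N(E,\cdot)=\mathrm{Id}$. Write $X*Y=N(X,Y)$ and $T_Y=N(\cdot,Y)$.*

1. *We have $T_{Y*Z}=T_ZT_Y$ for all $Y,Z$. In particular, $*$ is associative.*
2. *There are linear maps $\sigma,\sigma'\colon W\to E$ and $\nu\colon W\to W$ with the following property. Let $y\colon\mathbb K^k\to W$ be a linear map with image $Y$. If $\sigma y$ is invertible, then*
$$T_Y=\mathrm{Id}+\nu y\,(\sigma y)^{-1}\sigma'.\tag{2}$$
*Moreover, $\sigma y$ is invertible whenever $y$ is injective and $T_Y$ is an automorphism.*

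*Proof.* Write $W=E\oplus F$. For $e\in E$, there is $e'\in E$ with $(e,e,e')\in N$, and $N(E,\cdot)=\mathrm{Id}$ forces $e'=e$. By choosing witnesses on a basis of $F$, we also obtain linear maps $\alpha,\alpha'\colon F\to E$ such that $(f,\alpha f,f)$ and $(f,f,\alpha'f)$ lie in $N$ for all $f\in F$. Thus $N$ contains all triples

$$(e+f_1+f_2,\quad e+f_1+\alpha f_2,\quad e+\alpha'f_1+f_2),\qquad e\in E,\ f_1,f_2\in F.\tag{3}$$

It contains no others. Indeed, subtracting a suitable triple (3) from any element of $N$ leaves a triple in $F\times E\times E$. Its three components are equal by hypothesis, hence zero.

Now compose $N$ with itself according to either bracketing of three inputs. By (3), both composites consist of the tuples $(w_0,w_1,w_2,w_3)$ of the form

$$w_0=e+f_1+f_2+f_3,\qquad w_i=e+f_i+\alpha'\sum_{j<i}f_j+\alpha\sum_{j>i}f_j .$$

This proves the first item.

For the second, let $\sigma(e+f)=e+\alpha f$, $\sigma'(e+f)=e+\alpha'f$, and $\nu(e+f)=f-\alpha f$. By (3), the subspace $N$ is defined by the equations

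$$\sigma w_2=\sigma'w_1\qquad\text{and}\qquad w_0=w_1+\nu w_2 .$$

This gives (2). Suppose finally that $y$ is injective and $T_Y$ is an automorphism. Since $T_Y$ is defined everywhere and $\sigma'$ is onto, $\sigma y$ is onto. If $\sigma yz=0$, then $\nu yz\in T_Y\{0\}=\{0\}$. As $\ker\sigma\cap\ker\nu=\{0\}$, we obtain $z=0$. ∎

**A Context That Is Invisible Modulo a Prime.** An invertible automaton acquires a neutral element after a change of coordinates, as in the classical construction of a loop from a quasigroup [2]. This involves inverse matrices. Over a finite field, inverses are positive powers, so contexts can realise them.

**Lemma 9.** *Let $A$ be non-associative, and consider an invertible linear automaton over $\mathbb K$. There exist a finite set $C\subseteq\mathbb K$ and a permutation $\varphi$ of $A$ without fixed points such that the following holds. For every local subring $O$ of $\mathbb K$ that contains $C$ and has a finite residue field $O/\mathfrak m$, there is a context $\gamma$ with*

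$$\pi_\gamma=\varphi\qquad\text{and}\qquad R_\gamma-\mathrm{Id}\in\mathfrak m^{d\times d}.$$

*Proof.* Let

$$E=U(\langle1,1\rangle)=R_\lambda U(1)=R_\rho U(1),\qquad N=\{(w_0,R_\lambda w_1,R_\rho w_2)\mid(w_0,w_1,w_2)\in M\}.$$

Then $N(\cdot,E)=N(E,\cdot)=\mathrm{Id}$, and we use the notation of Lemma 8. Since $R_{\langle x,t\rangle}=T_{U(\rho[t])}R_\lambda$, the relation $T_{U(\rho[t])}$ is an automorphism for every tree $t$.

For $n\ge1$, let $m_n=\langle\lambda^{n-1}[x_1],\rho^{n-1}[x_2]\rangle$. This pattern computes the product of $A$. With $g=R_\lambda^n$ and $h=R_\rho^n$, we have

$$U(m_n[s,t])=gU(s)*hU(t)\qquad\text{and}\qquad R_{m_n[x,t]}=T_{hU(t)}\,g .$$

Choose $a_1,a_2,a_3\in A$ such that $v=(a_1a_2)a_3$ differs from $v'=a_1(a_2a_3)$. Let $t_i=\rho[a_i]$ and $X_i=U(t_i)$, and consider the contexts

$$c=m_n\big[x,\ m_n[m_n[t_1,t_2],t_3]\big],\qquad c'=m_n\big[x,\ m_n[t_1,m_n[t_2,t_3]]\big].$$

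They act on $A$ as right multiplication by $v$ and by $v'$. Their matrices are

$$R_c=T_{h(g(gX_1*hX_2)*hX_3)}\,g,\qquad R_{c'}=T_{h(gX_1*h(gX_2*hX_3))}\,g.\tag{4}$$

If we substitute $g=h=\mathrm{Id}$ in the right-hand sides, then by Lemma 8 both become the automorphism $T=T_{X_3}T_{X_2}T_{X_1}$.

Fix bases of $E,X_1,X_2,X_3$. Using $X*Y=T_YX$ and (2), the right-hand sides of (4) are computed from $g$ and $h$ by a fixed sequence of sums, products and inversions of matrices. This computation is correct whenever its inversions are defined. They are defined for $g=h=\mathrm{Id}$: every $T_Y$ that occurs is then a product of the automorphisms $T_{X_i}$, and every spanning matrix $y$ that occurs is injective.

Let $C$ consist of the entries of $R_\lambda^{\pm1}$, $R_\rho^{\pm1}$, $T^{-1}$, and all matrices occurring in the computation for $g=h=\mathrm{Id}$. Given $O$, take $n=|\mathrm{GL}_d(O/\mathfrak m)|\cdot|A|!$. Then $g\equiv h\equiv\mathrm{Id}$ modulo $\mathfrak m$.

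A matrix over $O$ that is invertible modulo $\mathfrak m$ is invertible over $O$. Hence the computation for $(g,h)$ is defined over $O$ and is congruent, step by step, to the one for $(\mathrm{Id},\mathrm{Id})$. Therefore $R_c\equiv R_{c'}\equiv T$.

The context $\gamma=c\,(c')^{n-1}$ satisfies $R_\gamma\equiv T^n\equiv\mathrm{Id}$. Its permutation is $\varphi\colon av'\mapsto av$. This permutation does not depend on $O$, and has no fixed point since $v\ne v'$. ∎

**Pumping.** To handle inequalities, we need a property of linear recurrences. The argument is classical; see [5] for closely related statements.

**Lemma 10.** *Let $G\in\mathrm{GL}_d(\mathbb R)$ have eigenvalues that generate a torsion-free subgroup $\Lambda$ of $\mathbb C^\times$. For every semialgebraic set $Z$ of matrices and every $\ell\ge2$, the set $\{k\in\mathbb N\mid G^{2k}\in Z\}$ differs from $\ell\mathbb N$.*

*Proof.* The group $\Lambda$ is closed under conjugation. Hence $\{\mu/\bar\mu\mid\mu\in\Lambda\}$ is a finitely generated torsion-free subgroup of the unit circle. Let $\theta=(\theta_1,\dots,\theta_r)$ be a basis of it.

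Membership in $Z$ depends on the signs of finitely many polynomials $P_i$. Each sequence $u_i(k)=P_i(G^{2k})$ is a linear combination of sequences $k^e\mu^{2k}=k^e|\mu|^{2k}(\mu/\bar\mu)^k$, with $\mu\in\Lambda$. Discard the $u_i$ that are identically zero. Collecting the dominant terms of the others gives

$$u_i(k)=k^{e_i}b_i^{\,k}\,\big(F_i(\theta^k)+o(1)\big),$$

where $b_i>0$ and $F_i$ is a non-zero Laurent polynomial.

Choose a point $z$ of the $r$-dimensional torus at which no $F_i$ vanishes. The numbers $\theta_1^\ell,\dots,\theta_r^\ell$ are multiplicatively independent. By Kronecker's theorem, each residue class modulo $\ell$ therefore contains a sequence $k\to\infty$ with $\theta^k\to z$. Along it, $u_i(k)$ eventually has the sign of the non-zero real number $F_i(z)$. Thus one and the same vector of signs occurs in every residue class. ∎

*Proof of Theorem 6.* Suppose that $L_A$ is recognised with condition $\mathcal S$. By Lemma 7, we may assume that the automaton is invertible. Take $C$ and $\varphi$ from Lemma 9.

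*Constructible conditions.* For a permutation $\psi$ of $A$, let $\Gamma_\psi=\{R_c\mid\pi_c=\psi\}$, and let $V_\psi$ be its Zariski closure in $\mathbb K^{d\times d}$.

We claim that $\mathrm{Id}\in V_\varphi$. Otherwise, some polynomial $P$ vanishes on $\Gamma_\varphi$ and satisfies $P(\mathrm{Id})=1$. Let $O$ be the localisation, at a maximal ideal, of the ring generated by $C$ and the coefficients of $P$. Its residue field is a finitely generated ring, hence finite. Lemma 9 then gives $0=P(R_\gamma)\equiv1$ modulo $\mathfrak m$, which is absurd.

Since $V_\psi V_{\psi'}\subseteq V_{\psi\psi'}$ and $\varphi$ has finite order, the claim gives

$$V_{\mathrm{id}}\subseteq V_\varphi\subseteq V_{\varphi^2}\subseteq\dots\subseteq V_{\mathrm{id}}.$$

Thus $\Gamma_{\mathrm{id}}$ and $\Gamma_\varphi$ are dense in the same non-empty closed set $V$. The constructible set $Z=\{g\mid gU(1)\in\mathcal S\}$ contains $\Gamma_{\mathrm{id}}$, and avoids $\Gamma_\varphi$ because $\varphi(1)\neq1$. So $V\cap Z$ and $V\setminus Z$ are both constructible and dense in $V$. Each contains a dense open subset of $V$, which contradicts their disjointness.

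*Semialgebraic conditions.* Cassels' embedding theorem [11] states that a finitely generated field of characteristic zero embeds into $\mathbb Q_p$, for infinitely many primes $p$, in such a way that finitely many prescribed non-zero elements become units of $\mathbb Z_p$. Apply it to $\mathbb Q(C)$ and $C\setminus\{0\}$, with $p$ odd. Let $O$ be the preimage of $\mathbb Z_p$, and let $\gamma$ be given by Lemma 9.

Extend the embedding to the eigenvalues of $R_\gamma$. Each of them satisfies $|\mu-1|_p\le1/p$, and so does every element of the group they generate. A root of unity $\zeta\ne1$ satisfies $|\zeta-1|_p\ge p^{-1/(p-1)}>1/p$. This group is therefore torsion-free. (This is the usual proof that congruence subgroups are *neat* [9].)

Since $|A|$ is odd and $\varphi$ has no fixed point, $\varphi$ has a cycle of odd length $\ell\ge3$. Choose $a$ on this cycle and a context $c$ with $\pi_c(a)=1$. Then $c\gamma^{2k}[a]\in L_A$ if and only if $\ell$ divides $k$. This contradicts Lemma 10 for $G=R_\gamma$ and $Z=\{g\mid R_c\,g\,U(a)\in\mathcal S\}$. ∎

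## 5 A Separation Theorem

We can now state the main result. It applies to the five-element loop of Section 2.

**Theorem 11.** *Let $A$ be a finite simple non-associative loop of odd order, and let $\mathcal A$ be a tree-walking automaton over $\mathbb K$.*

1. *Suppose that $\mathbb K=\mathbb R$ and $\mathcal A$ is valid, or that $\mathbb K=\mathbb R_+\cup\{\infty\}$. Then $L_A\neq\{t\mid\mathcal A(t)\in S\}$ for every finite union $S$ of intervals. In particular, no probabilistic tree-walking automaton recognises $L_A$ with a cut-point, whether strict or not, and whether isolated or not.*
2. *Suppose that $\mathbb K$ is a field and $\mathcal A$ is valid. Then, for every $\tau\in\mathbb K$, the language $\{t\mid\mathcal A(t)=\tau\}$ is neither $L_A$ nor its complement.*
3. *Suppose that $\mathbb K$ is a commutative semiring with $0\neq1$, and that $\mathcal A$ has finitely many accepting runs on each tree. Then $\mathcal A$ does not define the characteristic series of $L_A$, although this series is recognisable.*

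The obstacle to applying Theorem 6 is that system (1) involves only useful configurations, and usefulness is not a local property. We first give the translation into linear automata, and then find an encoding on which usefulness is local.

**From Walks to Linear Automata.** Let $\eta=(m,(t_a))$ be an encoding, and fix arbitrary field weights, possibly zero, on the edges of $G_m$ and of the graphs $G_{t_a}$. Gluing yields a matrix $H_{\eta t}$ of weights on the configurations of each tree $\eta t$. In $W=\mathbb K^Q\times\mathbb K^Q$, let

$$U(t)=\{(h|_{\mathrm{root}},\,o)\mid h=H_{\eta t}h+o\},\tag{5}$$

where $o\in\mathbb K^Q$ is regarded as a vector supported at the root. It represents the contribution of the rest of the input.

The map $U$ is computed by a linear automaton. Indeed, let $M$ consist of the triples $((h_0,o_0),(h_1,o_1),(h_2,o_2))$ for which there is a vector $h$ on the configurations of $m$ such that:

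- $h$ restricts to $h_0$ at the root, and to $h_i$ at the $i$-th hole;
- $h=H_mh+o_0$ outside the holes;
- $H_mh$ restricts to $o_i$ at the $i$-th hole.

Splitting the equations of (5) between $m$ and its two subtrees gives $U(\langle s,t\rangle)=M(U(s),U(t))$.

**Lemma 12.** *Let $A$ be non-associative. For every tree-walking automaton and every encoding $\eta$, there are trees $s\in L_A$ and $t\notin L_A$ with $\beta(\eta s)=\beta(\eta t)$.*

*Proof.* Give every transition the real weight $1/(|\Delta|+1)$. Then $U(t)=\{(Do,o)\mid o\in\mathbb R^Q\}$, where $D$ is the block of $\sum_kH_{\eta t}^k$ indexed by the root. The support of $D$ is $\beta(\eta t)$. If this support determined membership in $L_A$, we would obtain a constructible condition, contradicting Theorem 6. ∎

**Corollary 13.** *For a finite loop $A$, a non-deterministic tree-walking automaton recognises $L_A$ if and only if $A$ is a group.*

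*Proof.* In a group, it suffices to multiply the leaves during a depth-first traversal. Otherwise, apply Lemma 12 to the identity encoding, since acceptance of $t$ depends only on $\beta(t)$. ∎

**Making Usefulness Local.** We now use simplicity. The next two lemmas build patterns in the spirit of Bojańczyk and Colcombet [6, 7], with the additional requirement that they still compute the product of $A$.

**Lemma 14.** *Let $A$ be simple and non-associative. For every tree-walking automaton, there is an encoding $\eta$ such that $\beta(\eta t)$ does not depend on $t$.*

*Proof.* Choose $\eta$ so that the set $B$ of values of $b(t)=\beta(\eta t)$ has minimal size. Since $b(\langle s,t\rangle)$ depends only on $b(s)$ and $b(t)$, patterns act on $B$.

Every context $c$ acts bijectively. Otherwise, a neutral positive power $g$ of $c$ would not act surjectively, and composing $\eta$ with the encoding $(g[\langle x_1,x_2\rangle],(g[a])_a)$ would give a smaller set.

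Let $n=|B|!$ and $m_n=\langle\lambda^{n-1}[x_1],\rho^{n-1}[x_2]\rangle$. Since $\lambda^{n-1}$ and $\rho^{n-1}$ act as the inverses of $\lambda$ and $\rho$, the operation induced by $m_n$ makes $B$ a loop with neutral element $e=b(\langle1,1\rangle)$. The set

$$P=\{(b(t),\mathrm{val}(t))\mid t\text{ a tree}\}$$

is closed under products, so it is a subloop of $B\times A$.

By Lemma 12, the projection $P\to B$ is not injective. Its kernel is thus non-trivial, and the surjection $P\to A$ maps it onto a non-trivial normal subloop, which must be $A$. Hence, for each $a\in A$, there is a tree $s_a$ of value $a$ with $b(s_a)=e$. Composing $\eta$ with $(m_n,(s_a)_a)$ gives the result. ∎

**Lemma 15.** *Let $A$ be simple and non-associative. For every tree-walking automaton, there are an encoding $\eta=(m,(t_a))$ and a non-trivial neutral context $\iota$ with the following property. In the trees $\iota[\eta t]$, whether a configuration in a copy of $\iota$, $m$ or $t_a$ is useful depends only on its state and on its position in that pattern.*

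*Proof.* Let $\eta_0$ be given by Lemma 14. For a non-trivial context $c$, write $\bar c=\beta(\eta_0c)$. These relations form a finite semigroup $\Sigma$ under substitution. By the choice of $\eta_0$, the relation $\bar c$ does not change when a subtree of $c$ without the hole is replaced by another tree. In particular, $\bar\lambda$ and $\bar\rho$ generate $\Sigma$.

Choose a product $\kappa$ of copies of $\lambda$ and $\rho$ such that $f=\bar\kappa$ is an idempotent in the minimal ideal of $\Sigma$. Then $\kappa$ is neutral, and $f\Sigma f$ is a group, of order $n$ say, with identity $f$. Let

$$p=\kappa[\langle\kappa[x_1],\kappa[x_2]\rangle],\qquad\lambda'=p[x,1],\qquad\rho'=p[1,x],$$

$$m'=p\big[(\lambda')^{n-1}[x_1],\ (\rho')^{n-1}[x_2]\big].$$

The pattern $m'$ computes the product of $A$. For every tree $t$,

$$\overline{m'[x,t]}=(f\bar\lambda f)^n=f\qquad\text{and}\qquad\overline{m'[t,x]}=(f\bar\rho f)^n=f .$$

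Let $\eta$ be the composite of $\eta_0$ with $(m',(a)_a)$, and let $\iota=\eta_0\kappa$. In a tree $\iota[\eta t]$, the context above each copy of $m$ or $t_a$ has reachability relation $f$. The subtrees below the holes of $\iota$ and of the copies of $m$ all have the same reachability relation as well. Together with the root tests, these relations determine which configurations of the copy are reachable from an initial configuration, and which can reach a final one. ∎

*Proof of Theorem 11.* Take $\eta$ and $\iota$ from Lemma 15. Note that $\iota[\eta t]\in L_A$ if and only if $t\in L_A$. Give weight zero to every edge incident with a useless configuration, and make useless configurations non-final. By the lemma, this can be done once and for all in $\iota$, $m$ and the $t_a$, so (5) defines a linear automaton.

Extend the solutions of (1) on $\iota[\eta t]$ by zero on useless configurations. Their restrictions to $\iota$ are exactly the vectors $h$ that satisfy fixed affine equations outside the hole, together with

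$$\big(h|_{\mathrm{hole}},\ (H_\iota h)|_{\mathrm{hole}}\big)\in U(t).\tag{6}$$

Suppose that $\mathcal A$ is valid over a field. Then $\mathcal A(\iota[\eta t])=\tau$ if and only if some such $h$ has sum $\tau$ on the initial configurations. Solvability of a linear system is a rank condition, so this is a constructible condition on $U(t)$, and so is its negation. Over $\mathbb R$, the existence of such an $h$ with sum in $S$ is a semialgebraic condition, by the Tarski–Seidenberg theorem. Theorem 6 thus gives item 2, and item 1 over $\mathbb R$.

Next, let $\mathbb K=\mathbb R_+\cup\{\infty\}$, and suppose that $L_A=\{t\mid\mathcal A(t)\in S\}$. Assume that $\sum_kH_{\eta t}^k$ has an infinite entry for some $t$. Since the remaining edges join useful configurations, $\mathcal A(\iota[\eta(c[t])])=\infty$ for every context $c$. This is impossible, because $c[t]$ can be given any value in $A$.

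Hence $(\mathrm{Id}-H_{\eta t})^{-1}$ always exists and is non-negative. A solution of (1) that is non-negative on $\iota$ is therefore non-negative everywhere. The sums of weights of paths to final configurations form the least solution of (1) in $\mathbb R_+\cup\{\infty\}$, and this solution is finite exactly when the weight of the tree is. So $\mathcal A(\iota[\eta t])$ is the infimum of the initial sums of the non-negative real vectors $h$ described above, with $\inf\emptyset=\infty$. Membership in $S$ is again a semialgebraic condition on $U(t)$, contradicting Theorem 6.

For item 3, suppose that $\mathcal A$ defines the characteristic series of $L_A$. If $\mathbb K$ is a ring, the subring generated by the weights maps onto a finite field. The image of $\mathcal A$ is valid and contradicts item 2. If $\mathbb K$ is not a ring, it has a morphism onto the Boolean semiring [21], and the image of $\mathcal A$ contradicts Corollary 13. ∎

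## 6 Pebbles and Free Inverse Monoids

We now show that Theorem 11 fails for two neighbouring models, both of which appear in [4]. In this section, trees are binary, with finite disjoint sets of labels for leaves and inner nodes.

**Pebbles.** A pebble automaton [15] may drop a bounded number of pebbles on nodes, test for their presence, and lift them in the reverse order. Pebbles alone do not suffice to recognise all regular languages [8], and by Theorem 11 neither do coins. Together they do, as follows from known results on $\mathsf{NC}^1$ and the coin competition of Freivalds [16].

**Theorem 16.** *For every regular tree language and every $\varepsilon>0$, there is a pebble automaton with fair coins that halts almost surely and recognises this language with error at most $\varepsilon$.*

*Proof.* Number the nodes $0,\dots,n-1$ in prefix order. Regular tree languages, with trees written as words, belong to DLOGTIME-uniform $\mathsf{NC}^1$ [18]. By [3], such a language is defined by a first-order sentence with order, addition, multiplication, and quantifiers that evaluate products in a finite group.

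A pebble automaton evaluates this sentence by using one pebble per variable and keeping partial group products in its state. It only needs answers to the tests $x+y=z$ and $xy=z$. These reduce to at most $Dn^e$ comparisons $u<v$, for constants $D$ and $e$, where each of $u,v$ is a pebble position, or a sum or product of two such positions.

Fix a constant $c$. By nested traversals with spare pebbles, the automaton can toss a batch of $cn(2u+1)$ coins, followed by a batch of $2cnv$ coins. It repeats this until exactly one batch shows only heads, which happens almost surely. It answers $u<v$ if this batch is the first one.

The correct answer corresponds to the shorter batch, and the two lengths differ by at least $cn$. A comparison is thus wrong with probability at most $2^{-cn}$. For $c$ large enough, $Dn^e2^{-cn}\le\varepsilon$ for all $n\ge1$. ∎

**Covering Runs.** In [4], a tree is encoded as an element of the free inverse monoid, with an additional edge $\bot$ below each leaf. An automaton over this monoid sums only the runs that traverse every edge of the encoding.

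In our terms, the automaton has an additional instruction that *marks* the current leaf, namely $\bot\overline\bot$. Marks cannot be tested, and an accepting run counts only if it marks every leaf. We call this a *covering automaton*. The next theorem shows that the covering requirement strictly increases expressive power over rings.

**Theorem 17.** *Over a commutative ring, every recognisable tree series is defined by a covering automaton with finitely many accepting runs on each tree.*

*Proof.* We first encode runs with one bit per leaf, following an idea used by Thomas [20] for words. Let the series be given by a weighted tree automaton with at most $2^N$ states, where $N\geq1$. Trees of height less than $N$ are treated separately by finite control.

Each inner node stores its bit in the rightmost leaf of its left subtree. This assignment is injective, and a walking automaton can follow it in both directions. Call a node a *cut* if its depth is a multiple of $N$ and its subtree has height at least $N$. The first $N$ levels of this subtree contain at least $N$ inner nodes. We use the first $N$ of them, in prefix order, to store a state, with one fixed code per state. The cuts divide the tree into regions of height less than $2N$.

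Given the set $S$ of leaves carrying bit $1$, a deterministic walking automaton traverses the tree while keeping the depth modulo $N$. It reads each region and the states stored at its boundary. It then emits the total weight of the runs on this region with these boundary states, including the final weight at the root. It rejects if a code is invalid or an unused bit is $1$. If $w(t,S)$ denotes the resulting weight, the series is $\sum_Sw(t,S)$. The traversal terminates whatever answers are given to its queries about bits.

To obtain a covering automaton, simulate each query by three transitions:

- mark the leaf and answer $1$, with weight $1$;
- do not mark it and answer $0$, with weight $1$;
- mark it and answer $0$, with weight $-1$.

Add a last traversal that queries every leaf and emits $-1$ for each answer $0$.

Let $X$ be the set of leaves, and let $v_S$ be the sum of the weights of the accepting runs that mark only leaves of $S\subseteq X$. Among these runs, the answers $1$ and $0$ to a query have total weights $1$ and $0$ at a leaf of $S$, and $0$ and $1$ at any other leaf. Hence $v_S=(-1)^{|X\setminus S|}w(t,S)$. By inclusion–exclusion, the runs that mark every leaf have total weight

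$$\sum_{S\subseteq X}(-1)^{|X\setminus S|}v_S=\sum_{S\subseteq X}w(t,S).\qquad∎$$

## 7 Conclusion

Neither cancellation nor randomness allows a tree-walking automaton to recognise all regular languages. The obstruction is associativity, which linearity imposes as soon as contexts are invertible. It disappears when coins are combined with pebbles, or cancellation with the covering semantics of the free inverse monoid.

Our argument does not treat thresholds over the tropical semiring. These correspond to conditions on valuations, for which Lemma 10 has no direct analogue.

For cut-points, we assumed that the loop has odd order, because the sign of a sequence such as $(-2)^k$ can count modulo two. We do not know whether a probabilistic automaton can evaluate some non-associative loop of even order, such as the sixteen signed basis elements of the octonions.

Finally, Theorem 16 makes no attempt to save pebbles. By Theorem 11, at least one is necessary, and it would be interesting to know whether one is enough.
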